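\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\Disc}{\mathscr{D}\mathrm{isc}}
\newcommand{\Mfd}{\mathscr{M}\mathrm{fd}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bP}{\mathrm{bP}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}_2}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\RP}{\mathbf{RP}}
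\newcommand{\cS}{\mathscr{S}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nconvention}{Convention}
\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Framed configuration spaces and Kervaire spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homotopy spheres of dimension $d\equiv 1\pmod 4$ up to equivalence of their $k$-truncated $\Disc$-presheaves, for every $k$. Framed configurations of at most two points determine the diffeomorphism type unless $d$ is $9$, $17$, or $21$. In these three dimensions the Kervaire sphere is invisible to two points, and three points determine the diffeomorphism type. This answers a question of Krannich, Kupers, and Mezher, and together with their work it settles all dimensions and all finite truncations. The main step is a formula for the Arf invariant in terms of the diagonal and a functional Steenrod operation on the stable homotopy of $\RP^\infty$.
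\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How many points does it take to tell an exotic sphere from the standard one? Krannich, Kupers, and Mezher \cite{KKM} answered a precise form of this question in dimensions $d\not\equiv1\pmod 4$. Here we treat the remaining dimensions, where the answer is of a different kind.

Let $\Disc^+_{d,\le k}$, for $1\le k\le\infty$, be the $\infty$-category of the manifolds $S\times\bR^d$, with $S$ a finite set of cardinality at most $k$, and orientation-preserving smooth embeddings. An oriented smooth $d$-manifold $M$ defines a presheaf of spaces
\[E_M=\Emb^+(-,M)\in\PSh(\Disc^+_{d,\le k}),\]
its \emph{$k$-truncated $\Disc$-presheaf}. It consists of the spaces of framed configurations of at most $k$ points in $M$ and the maps that forget and split points. Mapping spaces between such presheaves are the $k$th stages of the embedding calculus tower \cite{BW}; see \cite{Kupers} for a survey.

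Knudsen and Kupers \cite{KnudsenKupers} found the first exotic spheres that are detected by these presheaves. Theorem A of \cite{KKM} says that for $d\not\equiv1\pmod4$ and $2\le k<\infty$, oriented homotopy $d$-spheres $\Sigma_0$ and $\Sigma_1$ have equivalent $k$-truncated presheaves exactly if $\Sigma_0\sharp\overline{\Sigma}_1$ lies in the group $\bP_{d+1}$ of homotopy spheres bounding compact parallelisable manifolds. For $d\equiv1\pmod4$ this condition is still necessary \cite[Theorem 2.5]{KKM}. The group $\bP_{d+1}$ then has order at most two and is generated by the Kervaire sphere $\Sigma_K$. Question 1.1 loc.cit.\ asks for which $d$ and $k$ the presheaves of $\Sigma_K$ and $S^d$ are equivalent.

\subsection*{The main result}
We give a complete answer.

\begin{bigthm}\label{thm:main}
Let $\Sigma_0$ and $\Sigma_1$ be oriented homotopy $d$-spheres with $d\equiv1\pmod4$, and let $2\le k\le\infty$.
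\begin{enumerate}
\item\label{main:i} If $k\ge3$ or $d\notin\{9,17,21\}$, then $E_{\Sigma_0}\simeq E_{\Sigma_1}$ in $\PSh(\Disc^+_{d,\le k})$ if and only if there is an orientation-preserving diffeomorphism $\Sigma_0\cong\Sigma_1$.
\item\label{main:ii} If $k=2$ and $d\in\{9,17,21\}$, then $E_{\Sigma_0}\simeq E_{\Sigma_1}$ in $\PSh(\Disc^+_{d,\le k})$ if and only if $\Sigma_0\sharp\overline{\Sigma}_1\in\bP_{d+1}$.
\end{enumerate}
\end{bigthm}

\begin{bigcor}\label{cor:main}
If the Kervaire sphere $\Sigma_K$ of dimension $d$ is exotic, then the least $k$ with $E_{\Sigma_K}\not\simeq E_{S^d}$ in $\PSh(\Disc^+_{d,\le k})$ is $3$ for $d\in\{9,17,21\}$, and $2$ otherwise.
\end{bigcor}

\begin{nrem}\
\begin{enumerate}
\item The Kervaire sphere is exotic unless $d\in\{1,5,13,29,61,125\}$ \cite{Browder,HHR}. Outside these dimensions, the statement of \cite[Theorem A]{KKM} thus extends to $d\equiv1\pmod4$ for exactly three pairs $(d,k)$. Our proofs do not use \cite{HHR}.
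\item The three exceptions come from classes in $\pi^s_{d+1}(\RP^\infty)$ of Adams filtration one. They are $\sigma$ on the $3$-cell, $\sigma^2$ on the $4$-cell, and $\sigma^2$ on the $8$-cell, where $\sigma\in\pi_7^s$ is the Hopf map.
\end{enumerate}
\end{nrem}

\subsection*{On the assumptions}
For $k=1$ all homotopy spheres of a given dimension have equivalent presheaves \cite[Section 1]{KKM}. Hence Theorem \ref{thm:main} implies Corollary \ref{cor:main}, and together with \cite[Theorem A]{KKM} it covers all $d$ and all finite $k$. The untruncated case in dimensions $d\equiv3\pmod4$ is not addressed here.

\subsection*{Ingredients in the proof}
Besides a construction that glues a bordism to itself along an equivalence of presheaves (Theorem \ref{thm:gluing}), the proof has three ingredients. All involve a homomorphism $R\colon\pi^s_{d+1}(\RP^\infty_+)\to\bF$ defined by Steenrod operations.
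\begin{enumerate}
\item A formula $\Arf(X)=R(\theta(X))$ for certain spaces $X$ that look like framed manifolds to any two points. If this is so for any three points, then $\theta(X)$ depends only on a framed bordism class (Theorem \ref{thm:arf}).
\item A converse: if $R\neq0$, then two points do not see $\bP_{d+1}$ (Theorem \ref{thm:converse}).
\item The determination of the dimensions with $\bP_{d+1}\ne0$ and $R\neq0$ (Theorem \ref{thm:R}).
\end{enumerate}
These build on several earlier ideas. The relation between the Kervaire invariant of smooth manifolds and $\pi^s_*(\RP^\infty)$ is classical; see \cite{Browder,Eccles,CJM}. Quadratic functions on the square of a Poincar\'e complex were used by Dupont \cite{Dupont}, and the one that appears below is that of Browder and Livesay \cite{BL}. The Poincar\'e embedding of the diagonal is the main tool in \cite[Section 4]{KKM}, following \cite{NS}; what we add is its involution and its compatibility with triples of points. The second ingredient uses Haefliger's description of the second stage of embedding calculus (see \cite{GKW}) and the stabilisation of equivariant self-maps of spheres \cite{BS,Crabb}. The Adams spectral sequence of $\RP^\infty$ was studied by Cohen, Lin, and Mahowald \cite{CLM}. We claim no novelty for the facts about it in Section \ref{sec:adams}, but prove them in the form we need.

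\section{$\Disc$-presheaves of Kervaire spheres}\label{sec:main}
This section states four results and derives Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:gluing}--\ref{sec:adams}.

\begin{nconvention}
We set $D=d+1=2n$ with $n$ odd. Since Theorem \ref{thm:main} is trivial for $d=1$, we assume $n\ge3$. Categories are $\infty$-categories, $\cS$ is that of spaces, and $\Mfd_D$ is that of smooth $D$-manifolds without boundary and embeddings. Quotients are homotopy cofibres, and we omit $\Sigma^\infty$ from the notation. Cohomology has $\bF$-coefficients unless stated otherwise. We write $P=\RP^\infty=BC_2$ and $\oH^*(P)=\bF[t]$.
\end{nconvention}

\subsection{A functional Steenrod operation}
A class $\theta\in\pi_D^s(P_+)$ has trivial Hurewicz image, as $\oH_D(P;\bZ)=0$. The cohomology of its cofibre $C_\theta$ is therefore an extension of $\bF[t]$ by a class $e$ of degree $D+1$, and $t^i$ lifts uniquely to $\oH^*(C_\theta)$ for $i\le D$. We define $R(\theta)\in\bF$ by
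\begin{equation}\label{eq:R}
\sum_{j=n+1}^{D}\binom{j-2}{D-j}\Sq^j\big(t^{D+1-j}\big)=R(\theta)\cdot e\quad\text{in }\oH^{D+1}(C_\theta).
\end{equation}
This makes sense because each summand vanishes in $\oH^*(P)$ by instability.

\begin{thm}\label{thm:R}
The homomorphism $R\colon\pi_D^s(P_+)\to\bF$ is nontrivial for $D\in\{10,18,22\}$. If it is nontrivial for any other $D\equiv2\pmod4$, then $\bP_D=0$.
\end{thm}

\subsection{When the Kervaire sphere is invisible}
\begin{thm}\label{thm:converse}
Suppose that $R\colon\pi_D^s(P_+)\to\bF$ is nontrivial. If $\Sigma_0\sharp\overline{\Sigma}_1\in\bP_D$, then $E_{\Sigma_0}\simeq E_{\Sigma_1}$ in $\PSh(\Disc^+_{d,\le2})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:ii}]
The ``if'' direction follows from Theorems \ref{thm:R} and \ref{thm:converse}. The other one is \cite[Theorem 2.5]{KKM}.
\end{proof}

\subsection{When the Kervaire sphere is detected}
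Gluing the two ends of a bordism along an equivalence of $k$-truncated presheaves need not give a smooth manifold. It does give the following.

\begin{dfn}
A \emph{$k$-atlas} of a space $X$ is a diagram $M_\bullet\colon I\to\Mfd_D$ with a cocone from its underlying diagram of spaces to $X$, such that $\colim_{i\in I}M_i^j\to X^j$ is an equivalence for $1\le j\le k$. The maps $TM_i\colon M_i\to\BO(D)$ then assemble to a vector bundle $\xi$ over $X$, the \emph{tangent bundle} of the atlas.
\end{dfn}

A smooth manifold has a \emph{constant} atlas with $I=*$, which is a $k$-atlas for all $k$.

An equivalence $\phi\colon E_{\Sigma_0}\simeq E_{\Sigma_1}$ in $\PSh(\Disc^+_{d,\le k})$ induces a homotopy equivalence $|\phi|\colon\Sigma_0\to\Sigma_1$, covered by a map $T\phi$ of oriented tangent bundles. For $k\ge2$, the resulting equivalence between the Thom spectra of $-T\Sigma_0$ and $-T\Sigma_1$ preserves the Pontryagin--Thom collapse maps \cite[Theorem 2.6]{KKM}. So $|\phi|$ has degree one, and any stable framing of $\Sigma_1$ is framed bordant to its pullback along $T\phi$.

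\begin{thm}\label{thm:gluing}
Let $B$ be a compact smooth bordism from $\Sigma_0$ to $\Sigma_1$, and let $\phi\colon E_{\Sigma_0}\simeq E_{\Sigma_1}$ be an equivalence in $\PSh(\Disc^+_{d,\le k})$ with $k<\infty$. The space $X$ obtained from $B$ by identifying its ends along $|\phi|$ has a $k$-atlas which includes $\mathrm{int}(B)\to X$. Its tangent bundle is obtained from $TB$ by gluing along $T\phi\oplus\id_\bR$.
\end{thm}

We only need atlases of a special kind.

\begin{dfn}\label{dfn:admissible}
Let $n\ne3,7$ and $k\ge2$. A $k$-atlas of $X$ with a stable framing of $\xi$ is \emph{admissible} if
\begin{enumerate}
\item $X$ is a closed connected oriented topological $D$-manifold with $\chi(X)=0$ and $\oH_n(X;\bZ)\neq0$,
\item the complement of a point in $X$ is homotopy equivalent to a wedge of spheres with dimensions in $\{1,2,n,D-2,D-1\}$, and
\item one of the maps $M_{i_0}\to X$ is an open embedding, and $\oH_n(X;\bZ)$ has a symplectic basis $x_1,y_1,\dots,x_g,y_g$ represented by smoothly embedded spheres in $M_{i_0}$.
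\end{enumerate}
We then set $\Arf(X)=\sum_iq(x_i)q(y_i)\in\bF$, where $q$ is $0$ or $1$ according to whether the normal bundle of the sphere is trivial or not.
\end{dfn}

\begin{thm}\label{thm:arf}
An admissible $2$-atlas of $X$ gives rise to classes $\alpha(X)\in\pi_D^s$ and $\theta(X)\in\pi_D^s(P_+)$ with the following properties.
\begin{enumerate}
\item\label{arf:i} For a constant atlas, $\alpha(X)$ is the framed bordism class of $X$.
\item\label{arf:ii} We have $R(\theta(X))=\Arf(X)$.
\item\label{arf:iii} If $X$ and $X'$ carry admissible $3$-atlases and $\alpha(X)=\alpha(X')$, then $\theta(X)=\theta(X')$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:i}]
One direction is clear. For the other, let $\phi\colon E_{\Sigma_0}\simeq E_{\Sigma_1}$ be an equivalence; by restriction we may take $k\le3$. Choose a stable framing of $\Sigma_1$, pull it back along $T\phi$, and let $B'$ be a framed bordism between the two. In particular $\Sigma_0\sharp\overline{\Sigma}_1\in\bP_D$, so we may assume $\bP_D\neq0$.

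We use the following facts from \cite[Sections 6 and 8]{KM}. As $\bP_D\ne0$, we have $n\ne3,7$, and all closed stably framed $D$-manifolds have Kervaire invariant zero. By framed surgery we can make $B'$ be $(n-1)$-connected with $\oH_n(B';\bZ)$ of rank $2g>0$. Its Kervaire invariant is given by the formula in Definition \ref{dfn:admissible}. If it vanishes, then $\Sigma_0$ and $\Sigma_1$ are $h$-cobordant as oriented manifolds, and hence diffeomorphic.

Let $B$ be the framed connected sum of $B'$ with $g$ copies of $S^2\times S^{D-2}$, and apply Theorem \ref{thm:gluing}. Since $|\phi|$ is homotopic to an orientation-preserving homeomorphism, we may take $X$ to be a closed oriented topological manifold. It has $\chi(X)=0$, and the complement of a point is equivalent to $B\vee S^1$, which is a wedge of spheres of the allowed dimensions. The stable framing of $B$ descends to $\xi$. So the atlas is admissible, and we have to show that $\Arf(X)=0$.

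If $D\notin\{10,18,22\}$, then $R=0$ by Theorem \ref{thm:R}, so $\Arf(X)=R(\theta(X))=0$.

If $k=3$, represent $\alpha(X)$ by a closed $(n-1)$-connected stably framed smooth manifold with middle homology of rank $2g'>0$. Let $M$ be its connected sum with $g'-1$ copies of $S^2\times S^{D-2}$, framed as boundaries. The constant atlas of $M$ is admissible and $\alpha(M)=\alpha(X)$. By Theorem \ref{thm:arf},
\[\Arf(X)=R(\theta(X))=R(\theta(M))=\Arf(M)=0.\qedhere\]
\end{proof}

\section{Gluing along equivalences of presheaves}\label{sec:gluing}
We prove Theorem \ref{thm:gluing} with the bar construction that underlies $\otimes$-excision in factorisation homology (see \cite[Section 3]{AF} and \cite[Remark 3.4]{KKM}). With respect to disjoint union, $O\times\bR$ is an associative algebra in $\Mfd_D$, naturally in $O\in\Mfd_d$. Collars make $\mathrm{int}(B)$ a right module over $\partial B\times\bR$. They also make $O\times(0,1)$ a left module over $(O\sqcup O)\times\bR$, naturally in $O$.

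\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Let $\cO$ be the poset of open subsets of $\Sigma_0$ that are diffeomorphic to a disjoint union of at most $k$ copies of $\bR^d$. For $0\le j\le k$ and $x\in\Sigma_0^j$, the subposet of those $O$ with $x\in O^j$ is cofiltered, hence weakly contractible. By \cite[Theorem A.3.1]{HA} it follows that
\begin{equation}\label{eq:cover}
\colim_{O\in\cO}O^j\simeq\Sigma_0^j\quad\text{for }0\le j\le k.
\end{equation}
The equivalence $\phi$ gives a functor
\[\cO\longrightarrow(\Disc^+_{d,\le k})_{/E_{\Sigma_0}}\simeq(\Disc^+_{d,\le k})_{/E_{\Sigma_1}}\longrightarrow(\Mfd_d)_{/\Sigma_1},\]
that is, a coherent family of embeddings $O\hookrightarrow\Sigma_1$. Their colimit in $\cS_{/\BO(d)}$ is $(|\phi|,T\phi)$. Together with the inclusions into $\Sigma_0$ they give embeddings $O\sqcup O\hookrightarrow\partial B$. Restricting along these makes $\mathrm{int}(B)$ a right module over $(O\sqcup O)\times\bR$, naturally in $O\in\cO$. The two-sided bar construction \cite[Section 4.4.2]{HA} is then a diagram
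\[\cO\times\Delta^{\mathrm{op}}\to\Mfd_D,\qquad M_{O,p}=\mathrm{int}(B)\sqcup\big((O\sqcup O)\times\bR\big)^{\sqcup p}\sqcup\big(O\times(0,1)\big),\]
with $M_{\varnothing,0}=\mathrm{int}(B)$. We claim that it is the required atlas.

The functor $\Mfd_D\to\cS_{/\BO(D)}$ is symmetric monoidal for the cocartesian structure on the target, in which bar constructions compute pushouts. The colimit of $M_{O,p}$ over $p$ is thus $B\cup_{O\sqcup O}(O\times[0,1])$. By \eqref{eq:cover}, the further colimit over $O$ is $X$ with the stated vector bundle.

Finally, let $Y_p=\colim_OM_{O,p}$ in $\cS$, and let $j\le k$. As a functor of $O$, the space $M_{O,p}^j$ is a finite disjoint union of terms $B^{j-l}\times O^l$. Hence $\colim_OM_{O,p}^j\simeq Y_p^j$ by \eqref{eq:cover}. As $\Delta^{\mathrm{op}}$ is sifted, $\colim_pY_p^j\simeq X^j$.
\end{proof}

\section{The Arf invariant and the diagonal}\label{sec:arf}
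In this section we prove Theorem \ref{thm:arf}.

\begin{nrem}[Idea of proof]
For a parallelised manifold $M$, the direction from one point to a nearby one is an odd map from a punctured neighbourhood of the diagonal to $S^{D-1}$. Extend it generically to an odd map $M^2\setminus\Delta\to\bR^D$. The zeros form a framed manifold with a free involution, and its bordism class is $\theta(M)$. We phrase this so that it applies to atlases, and compute $R(\theta)$ from the cohomology class dual to the zero set.
\end{nrem}

We first fix some notation.
\begin{enumerate}[label=(\alph*)]
\item By $C_2$-spaces and $C_2$-spectra we mean functors out of $BC_2$. The involution is $T$, and the sign representation is $L$. We write $S_-=S(DL)$ for the $d$-sphere with the antipodal action, so $*/S_-=S^{DL}$. Smash squares $Y^{\wedge2}$ carry the swap action, and $\epsilon\colon Y_+\to\bS$ is the augmentation.
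\item The norm $\Nm\colon Y_{hC_2}\to Y^{hC_2}$ of a $C_2$-spectrum is an equivalence if $Y$ is built from finitely many free cells. By Lin's theorem \cite{Lin}, $\bS\to\bS^{tC_2}$ is a $2$-completion. This map factors through $\bS^{hC_2}$, so
\begin{equation}\label{eq:lin}
\Nm\colon\pi_m^s(P_+)\longrightarrow\pi_m(\bS^{hC_2})\quad\text{is injective for }m\ge0.
\end{equation}
\item Borel cohomology of a $C_2$-space or pair fits into the Gysin sequence
\[\cdots\to\oH^m(Y)\xrightarrow{\tr}\oH^m_{C_2}(Y)\xrightarrow{t}\oH^{m+1}_{C_2}(Y)\xrightarrow{\res}\oH^{m+1}(Y)\to\cdots.\]
We identify $\widetilde\oH^*_{C_2}(S^{DL})$ with $t^D\bF[t]$.
\item Steenrod's external square $\cP(x)\in\oH^{2m}_{C_2}(Y^2)$ of $x\in\oH^m(Y)$ restricts to $\sum_it^{m-i}\Sq^ix$ on the diagonal \cite[Chapter VII]{SE}. For a $C_2$-space or pair $Y$, its pullback along $(\id,T)\colon Y\to Y^2$ is the multiplicative norm $\cN(x)\in\oH^{2m}_{C_2}(Y)$. It satisfies $\res\cN(x)=x\cdot Tx$, and for even $m$ it is also defined integrally. We have
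\begin{equation}\label{eq:norm}
\cN(\res z)=\sum_it^{|z|-i}\Sq^iz\qquad\text{and}\qquad\cN(\delta x)=t\cdot\delta\cN(x),
\end{equation}
where $\delta$ is the connecting map of a pair. The first formula holds because $\res z$ is pulled back along the equivariant map $Y\to Y_{hC_2}$, whose target has trivial action. The second holds because $\delta x$ is pulled back from the product of $x$ with the generator $s\in\widetilde\oH^1(S^1)$, and $\cN(s)=ts$.
\end{enumerate}

\subsection{A formula for $R$}
Let $S_-\to Q$ be a map of $C_2$-spaces and set $Z=Q/S_-$. The map $Q\to*$ induces $v\colon Z\to S^{DL}$, and we write $V=v^*t^D\in\widetilde\oH^D_{C_2}(Z)$. A class $\lambda\in\pi_D((Z\wedge S^{-DL})_{hC_2})$ has an image $v_*\lambda\in\pi_D^s(P_+)$. By the Hurewicz map and the Thom isomorphism it also gives $[\lambda]\in\widetilde\oH^{C_2}_{2D}(Z;\bZ)$.

\begin{prop}\label{prop:formula}
Suppose that $V=\tr A$ for a class $A\in\widetilde\oH^D(Z)$ with $\Sq^iA=0$ for all $i>0$. Then $R(v_*\lambda)=\langle\cN(A),[\lambda]\rangle$.
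\end{prop}

\begin{proof}
Let $\delta$ be the connecting map of the triple $(*,Q,S_-)$.

\emph{Step 1: there is a lift $z\in\oH^{D+1}_{C_2}(*,Q)$ of $t^{D+1}$ with $\res z=\delta A$.}
As $\tr\delta A=\delta V=0$, there is some $z$ with $\res z=\delta A$. Suppose that it does not map to $t^{D+1}$. Then it maps to zero, so $z=\delta y$. The class $A-\res y$ lies in the kernel of $\delta$, which is spanned by $\res V$. So $A$ is in the image of $\res$, and $V=\tr A=0$. In this case $t^D$ lifts to a class $z'\in\oH^D_{C_2}(*,Q)$, and we replace $z$ by $z+tz'$.

\emph{Step 2: we have}
\begin{equation}\label{eq:key}
\sum_{i=1}^Dt^{D-i}\Sq^iz=\delta\cN(A).
\end{equation}
Let $Q'$ be the $C_2$-space whose homotopy orbits are the fibre of $t^{D+1}\colon P\to K(\bF,D+1)$. Its underlying space is $K(\bF,D)$, with fundamental class $\iota$, and the tautological lift $\zeta\in\oH_{C_2}^{D+1}(*,Q')$ of $t^{D+1}$ has $\res\zeta=\delta\iota$. The class $z$ is the pullback of $\zeta$ along a map $Q\to Q'$, which takes $\iota$ to the image of $A$ in $\oH^D(Q)$. By \eqref{eq:norm},
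\[\sum_{i=0}^{D+1}t^{D+1-i}\Sq^i\zeta=\cN(\delta\iota)=t\cdot\delta\cN(\iota).\]
The terms $i=0$ and $i=D+1$ cancel, since $\zeta^2=t^{D+1}\zeta$. So $\sum_{i=1}^Dt^{D-i}\Sq^i\zeta-\delta\cN(\iota)$ is annihilated by $t$, and thus equals $\tr\delta y$ for some $y\in\oH^{2D}(K(\bF,D))$. Every such $y$ is obtained from $\iota$ by a Steenrod operation of positive degree, so it vanishes on $Q$. This proves \eqref{eq:key}.

\emph{Step 3: passage to Thom spectra.}
Set $c_j=\binom{j-2}{D-j}$. In $\bF(\!(x)\!)$ the element $s=x+x^2$ is a uniformiser with $ds=dx$, so taking residues gives $x^{-D}(1+x)^{-1}=\sum_{j\le D}c_js^{-j}$. Comparing coefficients of $x^{-i}$, we find
\[\sum_{j=i}^Dc_j\binom{-j}{j-i}=1\quad\text{for }0\le i\le D.\]
Let $u$ be the Thom class of $-DL$, so that $\Sq(u)=(1+t)^{-D}u$. By the Cartan formula, $\Sq^j(t^{D-j}zu)=\sum_i\binom{-j}{j-i}t^{D-i}\Sq^i(z)u$. Multiply by $c_j$ and sum over $0\le j\le D$. As $c_0=1$, the terms $j=0$ and $i=0$ on the two sides agree, so \eqref{eq:key} yields
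\begin{equation}\label{eq:thom}
\sum_{j=1}^Dc_j\Sq^j(t^{D-j}zu)=\delta(\cN(A)u).
\end{equation}
This holds in the cohomology of the cofibre of $(Z\wedge S^{-DL})_{hC_2}\to P_+$. The class $\lambda$ induces a map from $C_{v_*\lambda}$ to this cofibre. It pulls $t^{D-j}zu$ back to $t^{D+1-j}$ for $j\ge1$, and the right side of \eqref{eq:thom} back to $\langle\cN(A),[\lambda]\rangle e$. Now $c_j=0$ for $2\le j\le n$, and $\Sq^1t^D=\Sq^1\Sq^1t^{D-1}=0$ in $\oH^*(C_{v_*\lambda})$. So the left side of \eqref{eq:thom} becomes that of \eqref{eq:R}.
\end{proof}

\subsection{The classes $\alpha$ and $\theta$}
For a smooth manifold $M$, let $F(M)$ be the spherical blow-up of $M^2$ along the diagonal. Its interior is $M^2\setminus\Delta$ and its boundary is $S(TM)$, with the antipodal action. The left-hand square in
\begin{equation}\label{eq:square}
\begin{tikzcd}[row sep=0.5cm]
S(TM)\rar\dar&F(M)\dar&&S(\xi)\rar\dar&F(X)\dar\\
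M\rar{\Delta}&M^2&&X\rar{\Delta}&X^2
\end{tikzcd}
\end{equation}
is a pushout of $C_2$-spaces, natural in embeddings. Its colimit over a $2$-atlas of $X$ is a pushout as on the right.

Fix an admissible $2$-atlas. Let $U\in\oH^D(X^2;\bZ)$ be the image of the Thom class under $\oH^D(X,S(\xi);\bZ)\cong\oH^D(X^2,F(X);\bZ)\to\oH^D(X^2;\bZ)$.

\begin{lem}\label{lem:diagonal}
Up to sign, $U$ is Poincar\'e dual to $\Delta_*[X]$. The stable framing of $\xi$ is induced by a framing.
\end{lem}
\begin{proof}
The ring $\oH^*(X^2;\bZ)$ acts on $\oH^*(X,S(\xi);\bZ)$ through $\Delta^*$, so $U$ annihilates the kernel of $\Delta^*$. As the homology of $X$ is free, the dual of $U$ is a multiple of $\Delta_*[X]$. The restriction of $U$ to $M_{i_0}^2$ is the diagonal class of $M_{i_0}$, so $\langle U,x_1\times y_1\rangle=\pm1$ and the multiple is $\pm1$.

In particular the Euler number $\langle\Delta^*U,[X]\rangle$ of $\xi$ is $\pm\chi(X)=0$. The only obstruction to destabilising the framing lies in $\oH^D(X;\pi_D(\mathrm O/\mathrm O(D)))\cong\bZ$. Twice this obstruction is the Euler number up to sign, so it vanishes.
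\end{proof}

\begin{construction}\label{con:theta}
Fix a framing as in Lemma \ref{lem:diagonal}. It lifts the atlas to the category $\Mfd_D^\fr=\Mfd_D\times_{\cS_{/\BO(D)}}\cS$ of framed manifolds, and identifies $S(\xi)$ with $X\times S_-$. Projecting to $S_-$, the pushout \eqref{eq:square} gives equivariant maps
\[\mathfrak m\colon X^2_+\to X^2/F(X)\simeq S^{DL}\wedge X_+\qquad\text{and}\qquad c\colon X^2\to W\coloneqq*\cup_{S_-}*.\]
The map $c$ takes $F(X)$ to one pole of $W$ and the diagonal to the other. Using the first or the second pole as base point, we get maps
\[\mathfrak u=(\id\wedge\epsilon)\circ\mathfrak m\colon X^2_+\to S^{DL}\qquad\text{and}\qquad v\colon X^2/\Delta\to S^{DL}.\]
The first represents $U$. The second is of the form considered in Proposition \ref{prop:formula}, with $Q=F(X)\cup_{S(\xi)}S_-$. Note that $\res V$ maps to $U$ in $\oH^D(X^2)$.

By Lemma \ref{lem:diagonal}, the underlying map $\mathfrak u\colon X_+\wedge X_+\to S^D$ is a Spanier--Whitehead duality. So there is a unique class $\rho\colon S^D\to X_+$ with
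\begin{equation}\label{eq:unit}
\mathfrak u\circ(\rho\wedge\id)\simeq\id\wedge\epsilon,\qquad\text{and then also}\qquad\mathfrak u\circ(\id\wedge\rho)\simeq\epsilon\wedge\id,
\end{equation}
because $\mathfrak u$ is equivariant and $D$ is even. The Hurewicz image of $\rho$ is $\pm[X]$. Since $X^2/\Delta$ is built from finitely many free cells, the equivariant map $\rho^{\wedge2}\colon S^{D+DL}\to X^2_+\to X^2/\Delta$ is the norm of a unique class $\lambda\in\pi_D((X^2/\Delta\wedge S^{-DL})_{hC_2})$. We define
\[\alpha(X)=\epsilon\circ\rho\in\pi_D^s\qquad\text{and}\qquad\theta(X)=v_*\lambda\in\pi_D^s(P_+).\]
\end{construction}

For a constant atlas, $\mathfrak u$ is the Atiyah duality pairing, so $\rho$ is the Pontryagin--Thom collapse map. This gives Theorem \ref{thm:arf} \ref{arf:i}.

\subsection{Proof of Theorem \ref{thm:arf} \ref{arf:ii}}
The map $\rho$ splits off the top cell, so $X$ is stably a wedge of spheres. Hence the Steenrod operations of positive degree vanish on $\oH^*(X)$, and also on $\oH^*(X^2,\Delta)\subset\oH^*(X^2)$.

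Choose a basis $1,\mu,a_1,b_1,\dots,a_r,b_r$ of $\oH^*(X;\bZ)$ with $|a_i|\le n$ and $a_ib_i=\mu$, such that all other products of the $a_i$ and $b_i$, apart from $b_ia_i$, vanish. We take the classes $a_i,b_i$ with $i\le g$ to be dual to $x_i,y_i$, and orient $X$ by $\mu$. Since $\chi(X)=0$, we have $\sum_i(-1)^{|a_i|}=-1$, so $r$ is odd. Regarding the values of $q$ as integers, define
\[A=\sum_{i=1}^ra_i\times b_i-r(1\times\mu)+\sum_{i=1}^g\big(q(x_i)\,a_i\times a_i+q(y_i)\,b_i\times b_i\big)\in\oH^D(X^2,\Delta;\bZ).\]

\begin{lem}\label{lem:transfer}
We have $V=\tr A$ in $\oH^D_{C_2}(X^2,\Delta)$.
\end{lem}
\begin{proof}
The group $\oH^*_{C_2}(X^2)$ is the direct sum of the image of the transfer, on which $\res$ is injective, and the span of the classes $t^i\cP(x)$ for $x$ in a basis. Restriction to the diagonal kills the first summand and sends $t^i\cP(x)$ to $t^{i+|x|}x$. So its kernel is the image of the transfer, and its cokernel has as basis the classes $t^ix$ with $i<|x|$.

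By Lemma \ref{lem:diagonal} we have $U=A+TA$ modulo $2$. It follows that $V-\tr A$ vanishes in $\oH^D_{C_2}(X^2)$, and therefore
\[V-\tr A=\delta\big(t^{n-1}w_n+tw_{D-2}+w_{D-1}\big)\quad\text{for unique }w_i\in\oH^i(X).\]
The operations $\Sq^1$ and $\Sq^2+t^2$ annihilate $V=v^*t^D$ because $D\equiv2\pmod4$. They also annihilate $\tr A$. Applying the first gives $\delta(t^2w_{D-2})=0$, so $w_{D-2}=0$. Applying the second then gives $\delta(t^2w_{D-1})=0$, so $w_{D-1}=0$.

To see that $w_n=0$, let $f\colon S^n\hookrightarrow M_{i_0}$ represent one of the basis elements $x\in\{x_i,y_i\}$. By the description above, applied to $S^n$, the class $\delta(t^{n-1}f^*w_n)$ vanishes only if $f^*w_n$ does. So it suffices to show that $V$ and $\tr A$ have the same pullback to
\[\oH^D_{C_2}((S^n)^2,\Delta)\cong\oH^D(F(S^n)/C_2,\partial)\cong\bF.\]
The transfer is an isomorphism in this top degree, so $\tr A$ pulls back to $\langle A,x\times x\rangle=q(x)$.

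By naturality of \eqref{eq:square}, the pullback of $V$ is the Euler number modulo $2$ of $DL$ over $F(S^n)/C_2$, relative to the section on the boundary given by the bundle monomorphism $TS^n\to f^*TM_{i_0}\cong S^n\times\bR^D$. By Smale's theorem \cite{Smale} this monomorphism is homotopic to the derivative of a generic immersion $j\colon S^n\to\bR^{2n}$, which has the same normal bundle as $f$. The odd map $(p,p')\mapsto(j(p)-j(p'))/|p-p'|$ extends the section, so the relative Euler number counts the double points of $j$. As $n$ is odd, there are two regular homotopy classes of such immersions, and the parity of this count distinguishes them \cite{Smale}. One contains the standard embedding. The other contains the Whitney immersion, whose normal bundle $TS^n$ is nontrivial for $n\ne1,3,7$. So $V$ pulls back to $q(x)$ as well.
\end{proof}

By Proposition \ref{prop:formula}, $R(\theta(X))$ is the parity of the integer $\langle\cN(A),[\lambda]\rangle$. The transfer of $[\lambda]$ is the Hurewicz image $[X]\times[X]$ of $\rho\wedge\rho$. Multiplying out, we get
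\[2\langle\cN(A),[\lambda]\rangle=\langle A\cdot TA,[X]\times[X]\rangle=\sum_{i=1}^r(-1)^{|a_i|}+r^2+2\sum_{i=1}^gq(x_i)q(y_i).\]
The first two terms add up to $r^2-1$, which is divisible by $8$. Thus $R(\theta(X))=\Arf(X)$.\qed

\subsection{Proof of Theorem \ref{thm:arf} \ref{arf:iii}}
The maps $\mathfrak m$, $c$, and $\mathfrak u$ of Construction \ref{con:theta} are defined for all $M\in\Mfd_D^\fr$, naturally in $M$, and those for $X$ are their colimits. Let $C_2$ act on $M^3$ by swapping the first two coordinates, and consider the equivariant map
\[\kappa\colon M^3\to M^2\times M^2,\qquad(x,y,z)\mapsto((x,z),(y,z)).\]
In the following lemma, $\mathfrak u$ and $c$ are regarded as non-equivariant maps and $W$ has the trivial action.

\begin{lem}\label{lem:three}
There is a map of $C_2$-spectra $\omega\colon S^{DL}\wedge W_+\to(S^D)^{\wedge2}$, depending only on $D$, such that for every space $X$ with a framed $3$-atlas
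\[\mathfrak u^{\wedge2}\circ\kappa\simeq\omega\circ(\id\wedge c)\circ(\mathfrak m\wedge\id)\colon X^3_+\longrightarrow(S^D)^{\wedge2}\]
as maps of $C_2$-spectra.
\end{lem}
\begin{proof}
If $x\neq y$, then $x\ne z$ or $y\ne z$. So $\kappa$ sends $(M^2\setminus\Delta)\times M$ into the complement of $\Delta\times\Delta$, and it induces a natural map
\[S^{DL}\wedge M^2_+\simeq\big(M^2/F(M)\big)\wedge M_+\longrightarrow\big(M^2/F(M)\big)^{\wedge2}.\]
Hence $\mathfrak u^{\wedge2}\circ\kappa$ factors naturally as $\mathfrak m\wedge\id$ followed by a transformation $S^{DL}\wedge M^2_+\to(S^D)^{\wedge2}$, where now $C_2$ acts trivially on $M^2$. The target is a constant functor of $M$, so this transformation factors through the colimit over $\Mfd_D^\fr$.

On $\Mfd_D^\fr$ the functors $M\mapsto M$ and $M\mapsto F(M)$ are corepresented by $\bR^D$ and $\bR^D\sqcup\bR^D$, so they have contractible colimits. By \eqref{eq:square}, the maps $c$ therefore exhibit $W$ as the colimit of $M\mapsto M^2$. This gives $\omega$, and a homotopy as claimed that is natural in $M$. Taking its colimit over the atlas finishes the proof, as $\colim_iM_i^3\simeq X^3$.
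\end{proof}

Now let $X$ have an admissible $3$-atlas. Write $\alpha=\alpha(X)$, and consider the equivariant map $\beta=\mathfrak u\circ\rho^{\wedge2}\colon(S^D)^{\wedge2}\to S^{DL}$. We precompose both sides of Lemma \ref{lem:three} with $\rho^{\wedge2}\wedge\rho$. By the first part of \eqref{eq:unit}, the left side becomes $\id\wedge\alpha\colon(S^D)^{\wedge2}\wedge S^D\to(S^D)^{\wedge2}$. For the right side, split $W_+\simeq S^D\oplus\bS$ so that $c$ has components $(\mathfrak u,\epsilon\wedge\epsilon)$. The second part of \eqref{eq:unit} gives $c\circ(\id\wedge\rho)\simeq(1,\alpha)\circ(\epsilon\wedge\id)$. We obtain
\[\id\wedge\alpha\simeq\omega_\alpha\circ(\beta\wedge\id_{S^D}),\qquad\text{where }\omega_\alpha=\omega\circ(\id\wedge(1,\alpha))\colon S^{DL}\wedge S^D\to(S^D)^{\wedge2}.\]
By Lemma \ref{lem:three}, the degree of $\omega_\alpha$ divides $\kappa^*(U\times U)\in\oH^{2D}(X^3;\bZ)$. This class restricts to $\mu\times\mu$ on $X^2\times*$, so $\omega_\alpha$ is an equivalence. Thus $\beta$ is determined by $\alpha$.

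Finally, consider $c$ as an equivariant map again. Under $W_+\simeq S^{DL}\oplus\bS$ we have $c\circ\rho^{\wedge2}=(\beta,\alpha^{\wedge2})$, so this map is determined by $\alpha$. The class $\Nm(\theta(X))=v\circ\rho^{\wedge2}$ is its composite with a fixed map $W_+\to S^{DL}$. By \eqref{eq:lin}, $\theta(X)$ is determined by $\alpha$.\qed

\section{Two-truncated presheaves of homotopy spheres}\label{sec:converse}
In this section we prove Theorem \ref{thm:converse}. We encode the $2$-truncated presheaf of a homotopy sphere by a family of odd self-maps of $S_-$, and show that this family is determined by stable data when $R\ne0$.

\subsection{Reduction to odd maps}
Let $\cH$ be the category of triples consisting of a space $X$, an oriented $d$-dimensional vector bundle $\xi$ over it, and a factorisation $S(\xi)\to F\to X^2$ in $C_2$-spaces of the composite $S(\xi)\to X\to X^2$. The square \eqref{eq:square} defines a functor $H$ from oriented $d$-manifolds to $\cH$.

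\begin{lem}\label{lem:haefliger}
If $H(M)\simeq H(M')$, then $E_M\simeq E_{M'}$ in $\PSh(\Disc^+_{d,\le2})$.
\end{lem}
\begin{proof}
It suffices to show that $\Emb^+(O,M)\to\Map_\cH(H(O),H(M))$ is an equivalence for all $O\in\Disc^+_{d,\le2}$. Both sides map to the space of oriented bundle maps $TO\to TM$. On the right, the fibre is the space of equivariant maps $F(O)\to F(M)$ under $S(TO)$ and over $M^2$. If $O$ has at most one component, then $S(TO)\to F(O)$ is an equivalence, and the fibres on both sides are contractible. If $O$ has two components, then $F(O)\simeq S(TO)\sqcup C_2$, and the fibres on both sides are those of $F(M)\to M^2$.
\end{proof}

Let $f\colon S(\bR\oplus\xi)\to S_-$ be an equivariant map for the antipodal actions, and suppose that its restriction $h\colon X\to S_-$ to the section $(1,0)$ is an equivalence. The restriction of $f$ to the upper hemispheres is a homotopy from $h^{-1}\circ f|_{S(\xi)}$ to the projection $S(\xi)\to X$. An equivariant map to $X^2$ is the same as a non-equivariant map to $X$, so we obtain a factorisation $S(\xi)\to S_-\to X^2$. This object of $\cH$ depends only on the equivalence class of $(X,\xi,f)$.

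For a homotopy sphere $\Sigma$, choose an orientation-preserving homeomorphism $h\colon\Sigma\to S^d$ and set
\[\gamma\colon\Sigma^2\times[-1,1]\to\bR^D,\qquad\gamma(x,y,s)=(1+s)h(x)-(1-s)h(y).\]
This map is odd for the involution $(x,y,s)\mapsto(y,x,-s)$, and it vanishes exactly on $\Delta\times0$. For a metric with injectivity radius larger than $1$, the map $(s,w)\mapsto(\exp w,\exp(-w),s)$ embeds $[-1,1]\times D(T\Sigma)$ as a tubular neighbourhood of $\Delta\times0$. Restricting $\gamma/|\gamma|$ to its boundary gives an equivariant map
\[f_\Sigma\colon S(\bR\oplus T\Sigma)\to S_-,\]
which is $h$ on the section $(1,0)$.

\begin{lem}\label{lem:odd}
The object of $\cH$ associated to $(\Sigma,T\Sigma,f_\Sigma)$ is $H(\Sigma)$.
\end{lem}
\begin{proof}
At $s=0$, the map $\gamma/|\gamma|$ is an equivariant map $F(\Sigma)\simeq\Sigma^2\setminus\Delta\to S_-$. Letting $s$ run from $0$ to $1$ gives a homotopy from it to $h\circ\mathrm{pr}_1$. So it is an equivalence, and it identifies $\mathrm{pr}_1$ with $h^{-1}$. The homotopy from $\mathrm{pr}_1|_{S(T\Sigma)}$ to the projection that is part of $H(\Sigma)$ shrinks $w$ to zero. These two homotopies together are the restriction of $f_\Sigma$ to the upper hemispheres $([0,1]\times S(T\Sigma))\cup(1\times D(T\Sigma))$.
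\end{proof}

\subsection{Stabilising odd maps}
Let $\cG$ be the space of equivariant self-maps of $S_-$, based at the identity. It is the space of sections of $(S_-\times S_-)/C_2\to\RP^d$. With the section given by the identity, this bundle is the fibrewise one-point compactification $S^\tau$ of $\tau=T\RP^d$. Fibrewise stabilisation gives a map (cf.\ \cite{BS})
\[\cG\to\Omega^\infty\Gamma,\qquad\Gamma=\map\big((S_-)_+,S^{DL-1}\big)^{hC_2}.\]
It sends the class of $f\colon S^m\times S_-\to S_-$ to the map $\tilde f\colon S^m\wedge(S_-)_+\to S^{DL-1}$ that $f$ induces from the fibre of the projection $(S^m\times S_-)_+\to(S_-)_+$ to that of $(S_-)_+\to\bS$.

Map the cofibre sequence $\bS\to S^{DL}\xrightarrow{\partial}S^1\wedge(S_-)_+$ into $S^{DL}$. This identifies $\map((S_-)_+,S^{DL-1})$ with $(S_-)_+$, and hence $\Gamma$ with $\RP^d_+$. Precomposition with $\partial$ becomes the inclusion $\RP^d_+\to P_+$ followed by the norm. We write $\st(f)\in\pi_m^s(P_+)$ for the image of $\tilde f$. Up to a sign depending only on $m$, we then have
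\begin{equation}\label{eq:st}
\Nm(\st(f))=\big(S^m\wedge S^{DL}\xrightarrow{\partial}S^{m+1}\wedge(S_-)_+\xrightarrow{\tilde f}S^{DL}\big).
\end{equation}
This composite is also the restriction of the fibrewise suspension $\hat f\colon S^m_+\wedge S^{DL}\to S^{DL}$ of $f$ to the fibre $S^m$ of $\epsilon\colon S^m_+\to\bS$. Let $\ev\colon\cG\to S^d$ be the evaluation at a point.

\begin{prop}\label{prop:injective}
If $R\ne0$ on $\pi^s_D(P_+)$, then $(\st,\ev_*)\colon\pi_d(\cG)\to\pi_d^s(P_+)\oplus\pi_d(S^d)$ is injective.
\end{prop}
\begin{proof}
The kernel of $\pi_d^s(\RP^d_+)\to\pi_d^s(P_+)$ is infinite cyclic, generated by the double cover. The evaluation $\pi_d(\Gamma)\to\pi_d^s(S^d)$ is a rational isomorphism, so it is injective on this kernel. It thus suffices to show that $\pi_d(\cG)\to\pi_d(\Gamma)$ is injective.

We use the EHP sequence in its natural form \cite{Goodwillie}. The quadratic approximation of the identity functor on pointed spaces is the fibre of a natural map $\Omega^\infty K\to\Omega^\infty(K^{\wedge2})_{hC_2}$, and for $K=S^d$ the map from $K$ to this fibre is $(3d-2)$-connected. Apply this fibrewise to $S^\tau$ and take sections. As $2d-2>D$, Atiyah duality gives an exact sequence
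\[\pi_D(\cG)\to\pi_D(\Gamma)\to\pi_D(Y)\to\pi_d(\cG)\to\pi_d(\Gamma),\]
where $Y$ is the Thom spectrum of $\tau\otimes L'$ over $\RP^d\times P$, and $L'$ is the tautological line bundle of the second factor. We show that $\pi_D(Y)$ has order at most two and that the first map is not surjective. This implies the claim.

Put $t'=w_1(L')$. The total Stiefel--Whitney class of $\tau\otimes L'$ is $(1+t+t')^D(1+t')^{-1}$, so $w_1=t'$ and $w_2=t^2$. By the Thom isomorphism and the K\"unneth theorem, $\pi_d(Y)\cong\bZ/2$ and $\oH_{d+1}(Y;\bZ)\cong\bZ/2$. The diagonal $\RP^2\subset\RP^d\times P$ defines a class in $\oH_{d+2}(Y;\bZ)$ on which $\Sq^2$ of the Thom class is nonzero. Hence $\eta\cdot\pi_d(Y)=0$, and $\pi_{d+1}(Y)$ injects into $\oH_{d+1}(Y;\bZ)$.

The map $\pi_D(\Gamma)\to\pi_D^s(P_+)$ is onto, since its target is finite and $\pi_D^s(P/\RP^d)\cong\bZ$. As $R\ne0$, it remains to see that $R(\st(f))=0$ for all $f\in\pi_D(\cG)$. Apply Proposition \ref{prop:formula} to the $C_2$-space $Q$ obtained from $S_-$ by attaching the product of a $(D+1)$-disc with $S_-$ along $f$. Here $Z=S^{D+1}\wedge(S_-)_+$, and $v$ is the suspension of $\tilde f$. Let $\lambda$ be the class with norm $\partial$. Then $v_*\lambda=\pm\st(f)$ by \eqref{eq:st} and \eqref{eq:lin}. Since $Z$ is $D$-connected we can take $A=0$, so $R(\st(f))=0$.
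\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
Let $\Sigma$ be an oriented homotopy $d$-sphere with a stable framing of bordism class $\alpha\in\pi_d^s$. We show that $H(\Sigma)$ depends only on $\alpha$. This suffices by Lemma \ref{lem:haefliger}, because two homotopy spheres that differ by an element of $\bP_D$ admit bordant stable framings \cite[Section 4]{KM}.

Destabilise the framing to an oriented isometric trivialisation $\ell\colon\bR\oplus T\Sigma\cong\Sigma\times\bR^D$. Its Gauss map $\nu(x)=\ell_x(1,0)$ is covered by a bundle map $T\Sigma\to TS^d$. The bundle $TS^d$ has order two in $\pi_d(\mathrm{BSO}(d))$, and $T\Sigma$ is isomorphic to it \cite[Lemma 1.1]{RayPedersen}, so $\nu$ has odd degree. Changing $\ell$ by the clutching function of $TS^D$ alters this degree by $2$ and preserves the stable framing. So we may assume that $\nu$ has degree one.

Using $\ell$, we regard $f_\Sigma$ as a map $f\colon\Sigma\to\cG$. Each $f(x)$ has degree one. Indeed, the homotopy $(1+s)h(\exp w)-(1-rs)h(\exp(-rw))$ with $r\in[0,1]$ vanishes only at $(s,w)=0$, and for $r=0$ it is an orientation-preserving homeomorphism near that point. Odd self-maps of an odd-dimensional sphere are classified by their degree, so $f$ lands in the identity component of the monoid $\cG$ and defines a class $[f]\in\pi_d(\cG)$. The Gauss map identifies $(\Sigma,T\Sigma,\ell)$ with $(S^d,TS^d)$ and its standard trivialisation. By Lemma \ref{lem:odd}, $H(\Sigma)$ therefore depends only on $[f]$. In view of Proposition \ref{prop:injective}, we are left to show that $\ev_*[f]$ and $\st(f)$ depend only on $\alpha$.

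The map $x\mapsto f(x)(\nu(x))=h(x)$ has degree $\ev_*[f]+\deg\nu$. Hence $\ev_*[f]=0$.

For $\st(f)$, embed $\Sigma$ in some $\bR^K$, with the normal framing complementary to $\ell$, and let $\rho\colon S^d\to\Sigma_+$ be the collapse map. Then $h_*\rho=(1,\alpha)$ in $\pi_d^s(S^d_+)=\bZ\oplus\pi_d^s$. As $\gamma$ does not vanish for $s=\pm1$, it induces an equivariant map $\bar\gamma\colon\Sigma^2_+\wedge S^L\to S^{DL}$. Consider
\begin{equation}\label{eq:composite}
(S^d)^{\wedge2}\wedge S^L\xrightarrow{\rho^{\wedge2}\wedge\id}\Sigma^2_+\wedge S^L\xrightarrow{\ \bar\gamma\ }S^{DL}.
\end{equation}
The map $\bar\gamma$ is the composite of $h\times h$ with a map that does not depend on $\Sigma$. So \eqref{eq:composite} depends only on $h_*\rho$, that is, on $\alpha$.

On the other hand, $\bar\gamma$ factors as the collapse $\Sigma_+^2\wedge S^L\to\Sigma_+\wedge S^{DL}$ onto the tubular neighbourhood of $\Delta\times0$, followed by $\hat f$. The composite of $\rho^{\wedge2}\wedge\id$ with this collapse is the collapse map of $\Sigma\subset\bR^K\times0\subset\bR^K\times(K+1)L$. The summand $(K+1)L$ of the normal bundle is framed by the sum of $\ell$ and the normal framing, which is homotopic to the standard framing. So this composite is $\rho\wedge\id_{S^{DL}}$, and \eqref{eq:composite} equals $\hat f\circ(\rho\wedge\id)=\alpha\pm\Nm(\st(f))$. By \eqref{eq:lin}, $\st(f)$ depends only on $\alpha$.\qed

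\section{The stable homotopy of projective space}\label{sec:adams}
It remains to prove Theorem \ref{thm:R}. We write $\Ext^{s,*}$ and $\Ext^{s,*}(P)$ for the $E_2$-pages of the mod $2$ Adams spectral sequences of $\bS$ and $P$, and use the following facts.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:sphere} The $h_i$ form a basis of $\Ext^{1,*}$, and the $h_ih_j$ with $i\le j\ne i+1$ form one of $\Ext^{2,*}$. Their products in $\Ext^{3,*}$ are subject only to the relations $h_ih_{i+1}=0$, $h_ih_{i+2}^2=0$, and $h_i^2h_{i+2}=h_{i+1}^3$. The class $h_i$ is a permanent cycle for $i\le3$, and $d_2h_i=h_0h_{i-1}^2$ for $i\ge4$ \cite{Adams,Wang}.
\item\label{fact:P} Let $\hat h_i\in\Ext^{0,2^i-1}(P)$, for $i\ge1$, be the generator of $\oH_{2^i-1}(P)$. The products $\hat h_ih_j$ with $j\neq i-1$ form a basis of $\Ext^{1,*}(P)$ \cite{CLM}. For $i\le3$ the class $\hat h_i$ is a permanent cycle, since $\RP^{2^i-1}$ is parallelisable.
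\item\label{fact:transfer} The Kahn--Priddy transfer $P\to\bS$ induces an $\Ext$-linear map of spectral sequences which raises $s$ by one and sends $\hat h_i$ to $h_i$ \cite{LinKP}.
\end{enumerate}

By \eqref{eq:R}, $R(\theta)$ is a linear function of the class in $\Ext^{1,D+1}(P)$ of the component of $\theta$ in $\pi_D^s(P)$. A basis element $\hat h_ah_b$ lies in this group if $D+2=2^a+2^b$, which forces $a,b\ge2$. It is the extension that differs from the split one in that $\Sq^{2^b}t^{2^a-1}=e$. Hence
\begin{equation}\label{eq:Rvalue}
R(\hat h_ah_b)=\binom{2^b-2}{2^a-2}=\begin{cases}1&\text{if }a\le b,\\0&\text{if }a>b.\end{cases}
\end{equation}

\subsection{Three permanent cycles}
\begin{lem}\label{lem:cycles}
The classes $\hat h_2h_3$, $\hat h_2h_4$, and $\hat h_3h_4$ are permanent cycles.
\end{lem}
\begin{proof}
The first is a product of permanent cycles. For the others let $r=2^a\in\{4,8\}$, and write $P_i^j$ for the stunted projective spectrum with cells in dimensions $i$ to $j$. The quadratic construction on $\sigma$ extends $\sigma^2$ from the bottom cell to a map $S^7\wedge P_7^{6+r}\to\bS$. The dual of $P_7^{6+r}$ is $S^1\wedge P_{-7-r}^{-8}$. This is $S^{-7-r}\wedge\RP^r$, as $rL$ is trivial over $\RP^{r-1}$ and $r$ divides $8$. So we obtain $\theta\in\pi^s_{14+r}(\RP^r)$ that projects to $\sigma^2$ on the top cell.

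If $\theta$ had Adams filtration at least two, then $h_3^2$ on the top cell would lift to $\Ext^{2,*}(\RP^r)$. This is impossible, since that cell is attached to the previous one with degree two and $h_0h_3^2\neq0$. So $\theta$ is detected in $\Ext^{1,15+r}(\RP^r)$. For degree reasons, the only nonzero element of this group is $\hat h_ah_4$.
\end{proof}

\subsection{A family of differentials}
\begin{prop}\label{prop:d2}
Let $2\le a<b$ with $b\ge5$, and let $\varepsilon\in\bF$, with $\varepsilon=0$ if $b=a+1$. Then $d_2(\hat h_ah_b+\varepsilon\hat h_bh_a)\ne0$.
\end{prop}

We compute with the lambda algebra $\Lambda$, in the conventions of \cite{Wang}; see \cite{WX} for tables in low degrees. The groups $\Ext^{*,*}(P)$ are the homology of the complex $\widetilde\oH_*(P)\otimes\Lambda$. Writing $e_m$ for the generator of $\oH_m(P)$, its differential is determined by
\[\partial e_m=\sum_{j\ge1}\binom{m-j}{j}e_{m-j}\lambda_{j-1}.\]
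The class $h_i$ is represented by $\lambda_{2^i-1}$. We use the identities $\partial\lambda_2=\lambda_1\lambda_0$ and $\partial\lambda_4=\lambda_3\lambda_0+\lambda_2\lambda_1$, as well as
\[\lambda_i\lambda_{2i+1}=0,\qquad\lambda_0\lambda_2=\lambda_1^2,\qquad\lambda_0\lambda_3=\lambda_2\lambda_1,\qquad\lambda_1\lambda_7=\lambda_5\lambda_3.\]
The substitution $\Theta$ given by $e_m\mapsto e_{2m+1}$ and $\lambda_i\mapsto\lambda_{2i+1}$ is a chain map.

We write $O(m)$ for terms involving only $e_i$ with $i\le m$. A chain $e_mz+O(m-1)$ has \emph{leading term} $x[m]$ if $z$ is a cycle representing $x\in\Ext^{*,*}$. From the formula for $\partial$ we get
\begin{align}
\partial e_m&=\textstyle\sum_{i<v}e_{m-2^i}\lambda_{2^i-1}+O(m-2^v)&&\text{if }2^v\mid m,\label{eq:even}\\
\partial e_{m-1}&=e_{m-1-2^v}\lambda_{2^v-1}+O(m-1-2^{v+1})&&\text{if $m/2^v\ge3$ is odd},\label{eq:odd}
\end{align}
and $\partial e_{2^v-1}=0$. The chains involving only odd cells form a subcomplex. We record three consequences.
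\begin{enumerate}[label=(\arabic*)]
\item\label{obs:shift} Let $y=e_{m-1}z+O(m-3)$ be a cycle with $4\mid m$. Choose $z'\in\Lambda$ with $\partial z'=z\lambda_0+\lambda_0z$. Then
\[y\lambda_0+\partial(e_mz+e_{m-1}z')=e_{m-2}\lambda_1z+O(m-3).\]
So multiplication by $h_0$ turns the leading term $x[m-1]$ into $h_1x[m-2]$.
\item\label{obs:root} By \ref{obs:shift}, for $l\ge2$ the class $\hat h_lh_0$ is represented by a cycle $e_{2^l-2}\lambda_1+O(2^l-4)$. Multiplying by $\lambda_0$ and adding $\partial(e_{2^l-2}\lambda_2)$ gives a representative of $\hat h_lh_0^2$ with leading term $h_1^2[2^l-3]$. Applying powers of $\Theta$, we find for $l\ge a+2\ge4$ that $\hat h_lh_a$ and $\hat h_lh_{a-1}^2$ have representatives on odd cells with leading terms $h_{a+1}[2^l-2^a-1]$ and $h_a^2[2^l-2^a-1]$. Similarly, $\partial(e_4\lambda_3)=e_3\lambda_0\lambda_3$ gives $\hat h_{a+2}h_ah_{a+2}=0$.
\item\label{obs:nu} If $8\mid m$, then $\partial(e_{m+3}\lambda_0+e_m\lambda_3+e_{m-1}\lambda_4)=e_{m-4}\lambda_3^2+O(m-5)$.
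\end{enumerate}

\begin{lem}\label{lem:ahss}
Let $N=2^a+2^b\ge16$ with $2\le a\le b$.
\begin{enumerate}
\item\label{ahss:i} Consider a cycle of internal degree $N$ whose leading term is a nonzero class $h_1h_ih_j[m]$ with $3\le i\le j$. If it is a boundary, then $i=j<a$ or $i=a<j$.
\item\label{ahss:ii} If $a=b$, then $\Ext^{2,N}(P)$ is spanned by $\hat h_ah_ah_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter the complex by cells. In internal degree $N$ and for $s=2$, the $E_1$-page has as basis the classes $h_ih_j[N-2^i-2^j]$. We drop the cell from the notation, as the degree determines it. For each basis element we give a chain with this leading term, and either show that it is a cycle or find the leading term of its boundary, which we call the target.
\begin{itemize}[leftmargin=*]
\item The classes $h_0^2$, and $h_ih_j\ne h_2^2$ with $i\ge2$, lie on even cells. Their targets are $h_0^3$ and $h_0h_ih_j$.
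\item For $j\ge2$, the class $h_0h_j$ is the leading term of the boundary $\partial(e_{N-2^j}\lambda_{2^j-1})$.
\item By \eqref{eq:even}, the target of $h_1^2$ is $h_1^3$.
\item If $a\ge3$, the target of $h_2^2$ is $h_2^3$, by \eqref{eq:even} and $\lambda_0\lambda_3^2=\lambda_1\lambda_3=0$. If $a=2$, then $h_2^2$ is the leading term of a boundary by \ref{obs:nu}.
\end{itemize}
This leaves $h_1h_j$ for $3\le j\le b$. With $m=N-2^j$, it is the leading term of
\[y_j=(e_{m-1}\lambda_0+\partial e_m)\lambda_{2^j-1},\qquad\text{and}\qquad\partial y_j=(\partial e_{m-1})\lambda_0\lambda_{2^j-1}.\]
The corrections from \ref{obs:shift} and \ref{obs:nu} that we add to $y_j$ below are $O(m-4)$, so they preserve its leading term.
\begin{itemize}[leftmargin=*]
\item If $j\in\{a,b\}$, then $m$ is a power of two and $y_j$ is a cycle.
\item If $j=a+1<b$, then $h_1h_j$ is the leading term of a cycle representing $\hat h_bh_ah_0$, by \ref{obs:root} and \ref{obs:shift}.
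\item If $4\le j<a$, the target is $h_1h_j^2$, by \eqref{eq:odd} and \ref{obs:shift}.
\item If $j=3<a$, the same correction turns $\partial y_3$ into
\[(e_{N-18}\lambda_1+e_{N-20}\lambda_3+e_{N-24}\lambda_7)\lambda_7^2+O(N-25).\]
As $\lambda_1\lambda_7^2=\lambda_3\lambda_7=0$, the target is $h_3^3$.
\item If $a+2\le j<b$ and $a\ge3$, the target is $h_1h_ah_j$, by \eqref{eq:odd} and \ref{obs:shift}.
\item If $a+2\le j<b$ and $a=2$, the target is $h_2^2h_j$, by \ref{obs:nu}.
\end{itemize}
By \ref{fact:sphere}, the targets occurring for a given $N$ are nonzero and linearly independent. So the list describes all differentials of the spectral sequence from $s=2$ to $s=3$, which gives \ref{ahss:i}. If $a=b$, the only cycle in the list that is not exhibited as a boundary is $y_a$. It represents $\hat h_ah_0h_a$, which gives \ref{ahss:ii}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:d2}]
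For $i\ge4$ the class $d_2\hat h_i\in\Ext^{2,2^i}(P)$ is nonzero by \ref{fact:sphere} and \ref{fact:transfer}. By Lemma \ref{lem:ahss} \ref{ahss:ii} it equals $\hat h_{i-1}h_{i-1}h_0$. The Leibniz rule gives $d_2(\hat h_ah_b+\varepsilon\hat h_bh_a)=yh_0$ with
\[y=\hat h_ah_{b-1}^2+\varepsilon\,\hat h_{b-1}h_ah_{b-1}+\big\{\hat h_{a-1}h_{a-1}h_b+\varepsilon\,\hat h_bh_{a-1}^2\big\},\]
where the terms in braces are present only for $a\ge4$. By \ref{obs:root}, the class $y$ has a representative on odd cells with the following leading term.
\begin{itemize}[leftmargin=*]
\item If $\varepsilon=0$, it is $h_{b-1}^2[2^a-1]$. The same holds if $\varepsilon=1$, $a\le3$, and $b\le a+3$, since then $\hat h_{b-1}h_ah_{b-1}=0$.
\item If $\varepsilon=1$, $a\le3$, and $b\ge a+4$, it is $h_{a+1}h_{b-1}[2^{b-1}-2^a-1]$.
\item If $\varepsilon=1$ and $a\ge4$, it is $h_a^2[2^b-2^a-1]$.
\end{itemize}
By \ref{obs:shift}, the class $yh_0$ is represented by a cycle with leading term $h_1h_{b-1}^2$, $h_1h_{a+1}h_{b-1}$, or $h_1h_a^2$, respectively. These are nonzero by \ref{fact:sphere}; for the first this uses $b\ge5$. By Lemma \ref{lem:ahss} \ref{ahss:i}, none of these cycles is a boundary.
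\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}
By Lemma \ref{lem:cycles} and \eqref{eq:Rvalue}, $R$ is nontrivial for $D=10,18,22$.

Conversely, suppose that $R(\theta)\neq0$. By \ref{fact:P} and \eqref{eq:Rvalue} we have $D+2=2^a+2^b$ with $2\le a\le b$, and the component of $\theta$ in $\pi_D^s(P)$ is detected by a class $\hat h_ah_b+\varepsilon\hat h_bh_a$, where $\varepsilon=0$ if $b\le a+1$. If $a<b$, then Proposition \ref{prop:d2} forces $b\le4$, so $D\in\{10,18,22\}$. If $a=b$, then $h_a^2$ is a permanent cycle by \ref{fact:transfer}. By Browder's theorem \cite{Browder} there is then a closed framed $D$-manifold of Kervaire invariant one, so $\bP_D=0$ \cite[Section 8]{KM}.\qed

\begin{thebibliography}{KKM25}

\bibitem[Ada60]{Adams} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem[AF15]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015), 1045--1084.

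\bibitem[BS74]{BS} J.~C. Becker and R.~E. Schultz, \emph{Equivariant function spaces and stable homotopy theory I}, Comment. Math. Helv. \textbf{49} (1974), 1--34.

\bibitem[BW13]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013), 361--383.

\bibitem[Bro69]{Browder} W.~Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. (2) \textbf{90} (1969), 157--186.

\bibitem[BL73]{BL} W.~Browder and G.~R. Livesay, \emph{Fixed point free involutions on homotopy spheres}, T\^ohoku Math. J. \textbf{25} (1973), 69--87.

\bibitem[CJM85]{CJM} R.~L. Cohen, J.~D.~S. Jones, and M.~E. Mahowald, \emph{The Kervaire invariant of immersions}, Invent. Math. \textbf{79} (1985), 95--123.

\bibitem[CLM88]{CLM} R.~L. Cohen, W.-H. Lin, and M.~E. Mahowald, \emph{The Adams spectral sequence of the real projective spaces}, Pacific J. Math. \textbf{134} (1988), 27--55.

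\bibitem[Cra80]{Crabb} M.~C. Crabb, \emph{$\bZ/2$-homotopy theory}, London Math. Soc. Lecture Note Ser. 44, Cambridge Univ. Press, 1980.

\bibitem[Dup70]{Dupont} J.~L. Dupont, \emph{On homotopy invariance of the tangent bundle I, II}, Math. Scand. \textbf{26} (1970), 5--13 and 200--220.

\bibitem[Ecc81]{Eccles} P.~J. Eccles, \emph{Codimension one immersions and the Kervaire invariant one problem}, Math. Proc. Cambridge Philos. Soc. \textbf{90} (1981), 483--493.

\bibitem[Goo03]{Goodwillie} T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[GKW01]{GKW} T.~G. Goodwillie, J.~R. Klein, and M.~S. Weiss, \emph{Spaces of smooth embeddings, disjunction and surgery}, Surveys on surgery theory, Vol.~2, Ann. of Math. Stud. 149, Princeton Univ. Press, 2001, 221--284.

\bibitem[HHR16]{HHR} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

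\bibitem[KM63]{KM} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[KK24]{KnudsenKupers} B.~Knudsen and A.~Kupers, \emph{Embedding calculus and smooth structures}, Geom. Topol. \textbf{28} (2024), 353--392.

\bibitem[KKM25]{KKM} M.~Krannich, A.~Kupers, and F.~Mezher, \emph{Framed configuration spaces and exotic spheres}, arXiv:2509.19074.

\bibitem[Kup25]{Kupers} A.~Kupers, \emph{Manifolds and Disc-presheaves}, arXiv:2509.26392.

\bibitem[Lin80]{Lin} W.-H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[Lin81]{LinKP} W.-H. Lin, \emph{The algebraic Kahn--Priddy theorem}, Pacific J. Math. \textbf{96} (1981), 435--455.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[NS24]{NS} F.~Naef and P.~Safronov, \emph{Simple homotopy invariance of the loop coproduct}, arXiv:2406.19326.

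\bibitem[RP80]{RayPedersen} N.~Ray and E.~K. Pedersen, \emph{A fibration for $\mathrm{Diff}\,\Sigma^n$}, Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 165--171.

\bibitem[Sma59]{Smale} S.~Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. (2) \textbf{69} (1959), 327--344.

\bibitem[SE62]{SE} N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50, Princeton Univ. Press, 1962.

\bibitem[WX16]{WX} G.~Wang and Z.~Xu, \emph{The algebraic Atiyah--Hirzebruch spectral sequence of real projective spectra}, arXiv:1601.02185.

\bibitem[Wan67]{Wang} J.~S.~P. Wang, \emph{On the cohomology of the mod-$2$ Steenrod algebra and the non-existence of elements of Hopf invariant one}, Illinois J. Math. \textbf{11} (1967), 480--490.

\end{thebibliography}

\end{document}
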